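\documentclass[12pt,a4paper]{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\codim}{codim}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fN}{\mathfrak{N}}
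\newcommand{\fT}{\mathfrak{T}}
\newcommand{\fq}{\mathfrak{q}}

\title{A Torelli theorem for Hitchin pairs with arbitrary twist}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a compact Riemann surface of genus $g\geq 2$, let $L$ be any line bundle on $X$, and let $\cM$ be the moduli space of semistable trace--free $L$--twisted Hitchin pairs of rank $r\geq 2$ with fixed determinant of degree $d$. We prove that the variety $\cM$ determines
\begin{itemize}
\item the curve $X$, the rank $r$ and the class $\pm d$ modulo $r$, unless $g=r=2$, $d$ is even and $\deg L\leq 1$;
\item the pair $(X,L)$ whenever $\deg L\geq 1$, unless $r=2$, $d$ is even and $\deg L=1$.
\end{itemize}
In the second range these data classify $\cM$ up to isomorphism. Both statements are sharp: we give counterexamples for every excluded value of $(g,r,d,\deg L)$.
\end{abstract}

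\maketitle

\section{Introduction}

By Torelli's theorem, a compact Riemann surface can be recovered from its principally polarized Jacobian. The same holds for moduli spaces of vector bundles with fixed determinant. This is due to Mumford and Newstead \cite{MN} and to Narasimhan and Ramanan \cite{NR2} for coprime rank and degree, and to Kouvidakis and Pantev \cite{KP} for any degree in genus at least three. See \cite{ABGM} for genus two and for results on recovering the rank and the degree. For Higgs bundles the Torelli theorem was proved in \cite{BiG} and \cite{BGHL}, and Baraglia \cite{Ba} found all the automorphisms of the moduli space in genus at least three. Framed Higgs bundles are treated in \cite{GL}.

Let $X$ be a compact connected Riemann surface of genus $g\geq 2$, with canonical bundle $K$, and let $L$ and $\xi$ be line bundles on $X$, with $\deg\xi=d$. A \emph{Hitchin pair} $(E,\phi)$ is a vector bundle $E$ together with a field $\phi\in H^0(End(E)\otimes L)$. For $r\geq 2$, let
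$$
\cM\,=\,\cM_{\xi,X}(r,d,L)
$$
be the moduli space, constructed by Nitsure \cite{Ni}, of semistable Hitchin pairs of rank $r$ with $\Lambda^rE\cong\xi$ and $\operatorname{Tr}\phi=0$. We give it the reduced structure. It can be singular, and for small $\deg L$ it can be reducible.

Biswas, Gothen and Logares \cite{BGL} proved that $\cM$ determines $X$, for a given rank and degree, when $\deg L\geq 2g-2$, $L^r\not\cong K^r$ and $(r,d)=1$, with $r\geq 6$ if $g=2$ and $r\geq 4$ if $g=3$. We find the exact numerical range in which this conclusion holds, and we recover the remaining data as well.

\begin{thm}\label{thm:main}
Let $\cM=\cM_{\xi,X}(r,d,L)$ and $\cM'=\cM_{\xi',X'}(r',d',L')$, where $X,X'$ have genera $g,g'\geq 2$ and $r,r'\geq 2$.
\begin{enumerate}
\item Assume that
\begin{itemize}
\item $\deg L\geq 2$, or
\item $\deg L=1$, and $r\geq 3$ or $d$ is odd.
\end{itemize}
Then $\cM\cong\cM'$ if and only if $r=r'$, $d\equiv\pm d'\pmod r$, and there is an isomorphism $\sigma:X\to X'$ with $\sigma^*L'\cong L$.
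\item For arbitrary $L$, if $\cM\cong\cM'$ then $X\cong X'$, $r=r'$ and $d\equiv\pm d'\pmod r$, except possibly when $g=r=2$, $d$ is even and $\deg L\leq 1$.
\end{enumerate}
\end{thm}

Nothing is assumed about $L'$ or $d'$. An isomorphism of moduli schemes induces one of the reduced spaces, so the theorem holds for the schemes too.

Let $\cN\subset\cM$ be the moduli space of semistable vector bundles, embedded by $E\mapsto(E,0)$. The proof in \cite{BGL} compares the intermediate Jacobians of $\cM$ and $\cN$. We show instead that every isomorphism $\cM\to\cM'$ carries $\cN$ onto $\cN'$ (Section~\ref{sec:zero}). The idea of detecting $\cN$ through $\CC^*$--actions comes from \cite{BiG,BGHL}, where $L=K$. We then recover $L$ from the normal cone of $\cN$, by evaluating an isomorphism of normal cones on certain families of nilpotent pairs (Sections~\ref{sec:codim} and~\ref{sec:torelli}). We also need to know all the isomorphisms $\cN\to\cN'$. Sections~\ref{sec:disc} and~\ref{sec:bundles} describe them by the method of \cite{KP} and \cite{BGM}, in a form which includes genus two.

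The numerical hypotheses cannot be weakened (Section~\ref{sec:sharp}):

\begin{thm}\label{thm:sharp}
Fix $g\geq 2$, $r\geq 2$, $d$ and $\ell$ such that the hypothesis of Theorem~\ref{thm:main}(1) fails for $\deg L=\ell$. Then there are non--isomorphic pairs $(X,L)$ and $(X',L')$, of genus $g$ and degree $\ell$, with $\cM_{\xi,X}(r,d,L)\cong\cM_{\xi',X'}(r,d,L')$. If $g=r=2$ and $d$ is even, they can be chosen with $X\not\cong X'$.
\end{thm}

\section{Hitchin pairs}\label{sec:pairs}

We write $\ell=\deg L$ and $n=\dim\cN=(r^2-1)(g-1)$. Objects attached to $\cM'$ carry a prime. Let $\fN$ be the smooth $n$--dimensional stack of all rank $r$ bundles $E$ with an isomorphism $\Lambda^rE\cong\xi$, and let $\fM$ be the stack of all trace--free Hitchin pairs on such bundles.

We call the case where $g=r=2$ and $d$ is even \emph{exceptional}; in that case we normalize $\xi=\cO_X$. The variety $\cN$ is normal and projective, and its stable locus $\cN^s$ has the following standard properties (see \cite{NR1}).
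\begin{itemize}
\item Outside the exceptional case, $\cN^s$ is the smooth locus of $\cN$, and the non--stable bundles have codimension at least two in $\fN$.
\item In the exceptional case, $E\mapsto\{A\in\Pic^1(X):H^0(E\otimes A)\neq0\}$ identifies $\cN$ with $|2\Theta|=\PP^3$, and $\cN\setminus\cN^s$ is the Kummer quartic $\cK=\Jac(X)/\pm1$.
\end{itemize}

The pairs with $E$ semistable form an open subset $\cV\subset\cM$. The stack $\fM$ is the relative spectrum of the symmetric algebra of a coherent sheaf on $\fN$. Hence the forgetful map $p:\cV\to\cN$ is affine, and $\cU=p^{-1}(\cN^s)$ is the spectrum of a graded $\cO_{\cN^s}$--algebra generated in degree one. In particular, \emph{the normal cone of $\cN^s$ in $\cM$ is $\cU$}.

The Hitchin map
$$
h:\cM\longrightarrow\cH=\bigoplus_{i=2}^rH^0(L^i)
$$
sends $(E,\phi)$ to the coefficients $a=(a_i)$ of its characteristic polynomial $F_a=\lambda^r+a_2\lambda^{r-2}+\cdots+a_r$. It is proper \cite{Ni}, and equivariant for the \emph{scaling actions} $(E,\phi)\mapsto(E,t\phi)$ and $(a_i)\mapsto(t^ia_i)$. So every scaling orbit has a limit as $t\to0$, which lies in the complete variety $h^{-1}(0)$.

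The equation $F_a=0$ defines the spectral curve $\pi:S_a\to X$ in $\Tot(L)$. If $\ell>0$ and $S_a$ is smooth, then $M\mapsto\pi_*M$ identifies $\{M\in\Pic(S_a):\Lambda^r\pi_*M\cong\xi\}$ with $h^{-1}(a)$. This is a torsor under the kernel $P_a$ of the norm map, which is an abelian variety \cite[Proposition 3.6, Remark 3.10]{BNR}.

We will use the Rees degeneration of a bundle $E$ filtered by subbundles $F_1\subseteq F_2\subseteq\cdots$ (with $F_i=0$ for $i\leq0$). Choose local splittings, and let $\delta_t$ act on the $i$--th summand by $t^{-i}$. Conjugating the transition matrices by $\delta_t$ gives a family $E_t$, $t\in\CC$, of constant determinant, with isomorphisms $\delta_t:E\to E_t$ for $t\neq0$. Conjugation multiplies the block from the $j$--th to the $i$--th summand by $t^{j-i}$. So, for a field $\psi$ on $E$,
\begin{equation}\label{eq:rees}
t^{-k}\delta_t\psi\delta_t^{-1}\text{ is regular at }t=0\iff\psi(F_i)\subseteq F_{i-k}\otimes L\text{ for all }i.
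\end{equation}

The next dimension count, and its use in Proposition~\ref{prop:large}, are familiar; compare \cite{La,Gi,CL}. A nilpotent field $\phi$ defines the flag of subbundles $\ker\phi^i$. Let $\mathfrak p\subset End_0(E)$ be the parabolic subalgebra of this flag, $\mathfrak n$ its nilradical, and $\nu$ the rank of $\mathfrak n$. Then $\nu\leq\binom r2$, and $\nu=0$ only if $\phi=0$.

\begin{lem}\label{lem:nil}
The nilpotent pairs with a given value of $\nu$ form a locus of dimension at most $n+(\ell-2g+2)\nu$ in $\fM$.
\end{lem}

\begin{proof}
The deformations of $E$, the flag and $\phi\in H^0(\mathfrak n\otimes L)$ are governed by the complex $\operatorname{ad}(\phi):\mathfrak p\to\mathfrak n\otimes L$. At the generic point of $X$ the centralizer of $\phi$ has the same dimension as $\mathfrak p/\mathfrak n$. So $\operatorname{ad}(\phi)$ is generically surjective, and $\HH^2=0$. The stack of such triples is therefore smooth of dimension $\chi(\mathfrak n\otimes L)-\chi(\mathfrak p)$ at our point. Since $\deg\mathfrak p=\deg\mathfrak n$ and $\mathfrak p$ has rank $r^2-1-\nu$, this is the stated number.
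\end{proof}

\begin{prop}\label{prop:small}
If $\ell<2g-2$, then $\dim(h^{-1}(0)\setminus\cN)<n$.
\end{prop}

\begin{proof}
For stable pairs this is Lemma~\ref{lem:nil}. The lemma also shows that stable nilpotent pairs of rank $s$ and arbitrary determinant depend on at most $s^2(g-1)+1$ parameters. So direct sums of $k\geq2$ of them, of ranks $r_i$ and with total determinant $\xi$, depend on at most $n-2(g-1)\sum_{i<j}r_ir_j+k-1<n$ parameters.
\end{proof}

\begin{prop}\label{prop:large}
If $\ell\geq2g-2$, then $\cM$ is irreducible of dimension $(r^2-1)\ell$. Every regular function on $\cM$, or on its normalization, is pulled back from $\cH$.
\end{prop}

\begin{proof}
Locally over $\fN$, the stack $\fM$ is the kernel of a map between vector bundles whose ranks differ by $\chi(End_0(E)\otimes L)$. So each component has dimension at least $n+\chi(End_0(E)\otimes L)=(r^2-1)\ell$, and it contains pairs with $\phi=0$. By Lemma~\ref{lem:nil}, its fiber over $0\in\cH$ has dimension at most
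$$
n+(\ell-2g+2)\tbinom r2=(r^2-1)\ell-\dim\cH .
$$
Hence each component has dimension $(r^2-1)\ell$ and dominates $\cH$. The general spectral curve is smooth because $L^r$ is base point free, so the general fiber of $h$ is irreducible. Thus $\cM$ is irreducible. The last assertion follows by Stein factorization.
\end{proof}

\section{The discriminant}\label{sec:disc}

In this section we assume, for both $\cM$ and $\cM'$, that
\begin{equation}\label{eq:ample}
\ell\geq2g-2\qquad\text{and}\qquad(g,r,\ell)\neq(2,2,2).
\end{equation}
Then $L^i$ is base point free for $i\geq2$, and $L^r$ is very ample. Let $\cD\subset\cH$ be the locus of singular spectral curves, and put $W=H^0(L^r)\subset\cH$.

\begin{lem}\label{lem:disc}
The locus $\cD$ is an irreducible hypersurface. For general $a\in\cD$ the curve $S_a$ has a single singular point, and if this point lies over $x\in X$ then $T_a\cD\cap W=H^0(L^r(-x))$. The local monodromy $T$ of $H_1(P_b,\QQ)$, $b\notin\cD$, around $\cD$ is such that $T-1$ has rank one.
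\end{lem}

\begin{proof}
Let $I=\{(a,y):y\in\Sing S_a\}$. In local coordinates $(z,\lambda)$ it is defined by $F_a=\partial_zF_a=\partial_\lambda F_a=0$. If $r\geq3$, these equations can be solved for the value of $a_{r-1}$ and the $1$--jet of $a_r$, so $I$ is an affine bundle over $\Tot(L)$. If $r=2$, it is the vector bundle over $X$ with fibers $H^0(L^2(-2x))$. Thus $I$, the fibers of $I\to X$, and $\cD$ are irreducible.

Take $a\in W$ with one double zero and all other zeros simple. The curve $S_a$ is integral, its only singularity is $\lambda^r+z^2=0$, and the family over $\cH$ is versal for this singularity. So $\cD$ is a hypersurface whose general point is an integral curve with one node. The vanishing cycle of the node is nonzero in homology and lies in $H_1(P_b,\QQ)$, on which the intersection form is nondegenerate. The Picard--Lefschetz formula gives the claim on $T$. Finally, differentiating $F_a(y)=0$ along $I$ shows that $T_a\cD$ is the hyperplane $\sum\dot a_i(x)\lambda(y)^{r-i}=0$.
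\end{proof}

\begin{cor}\label{cor:disc}
A birational map $\cM\dashrightarrow\cM'$ covering an isomorphism $\alpha:\cH\to\cH'$ is an isomorphism over a dense open subset of $\cH$, and $\alpha(\cD)=\cD'$.
\end{cor}

\begin{proof}
A birational map between torsors under abelian varieties is an isomorphism, which gives the first claim. The second follows because $\cD$ is the only irreducible hypersurface with nontrivial local monodromy.
\end{proof}

\begin{prop}\label{prop:base}
Suppose $r=r'$, and let $\alpha:\cH\to\cH'$ be an isomorphism which commutes with scaling and maps $\cD$ to $\cD'$.
\begin{enumerate}
\item The restriction $\alpha|_W$ is induced by isomorphisms $\sigma:X\to X'$ and $L^r\cong\sigma^*L'^{\,r}$.
\item If $(X,L)=(X',L')$ and $\sigma$ is the identity, then $\alpha$ is scaling by some $c\in\CC^*$.
\end{enumerate}
\end{prop}

\begin{proof}
The $i$--th component of $\alpha$ is weighted homogeneous of weight $i$. So $\alpha(a+w)=\alpha(a)+\alpha_r(w)$ for $w\in W$, where $\alpha_r:W\to W'$ is a linear isomorphism. For general $a\in\cD$, let the nodes of $S_a$ and $S'_{\alpha(a)}$ lie over $x$ and $x'$. By Lemma~\ref{lem:disc}, $\alpha_r$ maps $H^0(L^r(-x))$ to $H^0(L'^{\,r}(-x'))$. Hence it identifies the projective embeddings of $X$ and $X'$, by an isomorphism $\sigma$ with $\sigma(x)=x'$. This proves (1).

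In (2) the map $\alpha_r$ is a scalar, and after scaling we may assume that it is the identity. Fix a general $x\in X$. By the above, $\alpha$ preserves the irreducible closed set $\cD_x$ of spectral curves with a singular point over $x$. Evaluation at $x$ gives a linear surjection $e_x:\cH\to\CC^{r-1}$ onto the space of monic polynomials of degree $r$ whose roots sum to zero. Let $\Delta\subset\CC^{r-1}$ consist of those with a multiple root. Then
$$
e_x^{-1}(\Delta)=\cD_x+H^0(L^r(-x)),
$$
so $\alpha$ preserves this set. Since $\alpha$ commutes with translations by $W$, the polynomials $e_x(a)$ and $e_x(\alpha(a))$ have the same set of critical values. By the Riemann existence theorem, only finitely many elements of $\CC^{r-1}$ have a given set of critical values. The fibers of $e_x$ are connected, so $\alpha$ descends to an automorphism $\beta$ of $\CC^{r-1}$, which preserves $\Delta$ and commutes with scaling.

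Write $\CC^{r-1}=\mathfrak t/\mathfrak S_r$, where $\mathfrak t$ is the space of ordered $r$--tuples with sum zero. Away from codimension two, $\mathfrak t$ is the universal covering with ramification of order two along $\Delta$. By Hartogs' theorem, $\beta$ therefore lifts to an automorphism of $\mathfrak t$ normalizing $\mathfrak S_r$. The lift commutes with scalars, so it is linear. The automorphism of $\mathfrak S_r$ which it induces preserves the transpositions, because they are the reflections, and so it is inner. By Schur's lemma $\beta$ is scaling by some $c$, and $c^r=1$ because $\alpha_r$ is the identity. The same $c$ occurs for infinitely many $x$, so $\alpha$ is scaling by $c$.
\end{proof}

\section{Isomorphisms between moduli spaces of vector bundles}\label{sec:bundles}

An isomorphism $\cN\to\cN'$ is \emph{standard} if it has the form $E\mapsto\sigma_*E\otimes\eta$ or $E\mapsto\sigma_*E^*\otimes\eta$, with $\sigma:X\to X'$ an isomorphism and $\eta$ a line bundle. Its existence implies $r=r'$ and $d\equiv\pm d'\pmod r$. It extends to an isomorphism $\cM_{\xi,X}(r,d,L)\to\cM_{\xi',X'}(r,d',\sigma_*L)$.

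\begin{prop}\label{prop:standard}
Let $f:\cN\to\cN'$ be an isomorphism. Then either both spaces are exceptional or neither is. If neither is, or if $f(\cK)=\cK'$, then $f$ is standard.
\end{prop}

\begin{proof}
Since $n=3$ exactly when $g=r=2$, this condition holds for both spaces or for neither. Suppose first that it holds. For $d=1$, the space $\cN$ is the base locus of a pencil of quadrics in $\PP^5$, and $X$ is the double cover of the pencil branched at its six singular members. Moreover, the extensions of $\xi\otimes B^{-1}$ by $B\in\Pic^0(X)$ form a line in $\cN$, and different $B$ give different lines \cite{Ne,NR1}. Thus $\cN\not\cong\PP^3$, and $\cN$ determines $X$. Automorphisms of $\cN$ are linear, and exactly $32$ of them fix every member of the pencil. So $|\Aut\cN|\leq16\,|\Aut X|$. The $16\,|\Aut X|$ automorphisms $E\mapsto\sigma_*E\otimes\eta$ act differently on the lines, so there are no others.

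In the exceptional case, $f:\cK\to\cK'$ lifts to an isomorphism of the Jacobians, which are the unique double covers branched exactly at the nodes. The lift respects the points of order at most two and the class $2\Theta$. By the classical Torelli theorem for hyperelliptic curves, it is induced by an isomorphism of the curves, up to translation by such a point. So $f$ agrees with a standard isomorphism on $\cK$, and hence on $\PP^3$.

Now let $(g,r)\neq(2,2)$, and take $L=K$, $L'=K'$, so that \eqref{eq:ample} holds and $\cU=T^*\cN^s$. The complement of $\cU$ in $\cM$ has codimension at least two (\cite[Theorem II.6(iii)]{Fa}; see also \cite[Lemma 2.1]{ABGM}). By Proposition~\ref{prop:large}, $\cO(\cU)=\cO(\cH)$. Hence the cotangent lift $\Phi:\cU\to\cU'$ of $f$ covers an isomorphism $\alpha:\cH\to\cH'$ commuting with scaling. Comparing the largest weights gives $r=r'$. By Corollary~\ref{cor:disc} and Proposition~\ref{prop:base}, we may identify $X'$ with $X$ so that $\alpha$ is scaling by some $c$.

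The map $c^{-1}\Phi$ commutes with the Hitchin maps and multiplies the symplectic form by $c^{-1}$. The Hamiltonian vector fields of functions on $\cH$ give an isomorphism $T_a^*\cH\cong\operatorname{Lie}(P_a)$ which does not depend on $\xi$ (\cite{Hi1}, \cite[Section 3.1]{Ba}). So on a general fiber the linear part of $c^{-1}\Phi$ is an automorphism of $P_a$ with derivative $c^{-1}$. On $H_1(P_a,\mathbb Z)$ it commutes with the monodromy $T$, so it preserves the rank one lattice $\operatorname{Im}(T-1)$. Its eigenvalues are $c^{-1}$ and $\bar c^{-1}$, and therefore $c=\pm1$. The cotangent lift of $E\mapsto E^*$ is $(E,\phi)\mapsto(E^*,-\phi^t)$. So after dualizing if necessary we have $c=1$. Then, for $a$ in a dense open set $\cH^\circ$,
$$
\Phi(M)=M\otimes\tau_a,
$$
where $\tau$ is a section of the relative Picard scheme of the spectral curves.

We claim that $\tau_a\in\pi^*\Pic(X)$. Fix $a\in\cH^\circ$ and $y\in S_a$. Let $\cH_y\subset\cH$ be the affine hyperplane of spectral curves through $y$. The family of curves over $\cH_y$ has a section, so over $\cH_y\cap\cH^\circ$ the section $\tau$ is represented by a line bundle. Put $Y=\{y\}$ if $r\geq3$, and let $Y$ be the fiber of $\Tot(K)$ through $y$ if $r=2$. Over $\Tot(K)\setminus Y$ the total space of the family is an affine bundle, so every line bundle on an open subset of it comes from $X$. Restricting to $S_a$, we obtain
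$$
\tau_a\equiv\cO(m_y\,y)\pmod{\pi^*\Pic(X)}
$$
for some integer $m_y$; for $r=2$ we use that the sum of $y$ and its conjugate is a fiber of $\pi$. Some value $m$ is taken at infinitely many $y$. Hence $\cO(m(y-y'))\in\pi^*\Jac(X)$ for a Zariski dense set of pairs $(y,y')$, and so for all pairs. The classes $y-y'$ generate $\Jac(S_a)$, which is larger than $\pi^*\Jac(X)$. Thus $m=0$, and the claim follows.

Consequently $f(E)\cong E\otimes\eta$ for general $E$, where $\eta^r\cong\xi'\otimes\xi^{-1}$. There are finitely many such $\eta$, so one of them works for all $E$.
\end{proof}

\section{Reconstructing the moduli space of vector bundles}\label{sec:zero}

In this section $L$ is again arbitrary.

\begin{lem}\label{lem:section}
The only section of $p:\cV\to\cN$ is $E\mapsto(E,0)$.
\end{lem}

\begin{proof}
A section gives a field $\phi_E$ on the universal bundle over the stable part of $\fN$. Outside the exceptional case, it extends to all of $\fN$ by Hartogs' theorem. Applying \eqref{eq:rees} with $k=0$, we see that $\phi_E$ preserves every line subbundle of $E$. So it is scalar, and being trace--free it is zero.

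In the exceptional case, suppose that $\phi_E(x)\neq0$ for some $x\in X$ and general $E$. The Hitchin map is constant on the section, so the eigenvalues of $\phi_E(x)$ are constant. An eigenspace then defines a line bundle on a dense open substack of $\fN$, on which the automorphism $-1$ of $E$ acts by $-1$. This line bundle extends to the smooth irreducible stack of semistable bundles, and $-1$ still acts by $-1$. That is impossible at the trivial bundle, whose automorphism group $\mathrm{SL}_2(\CC)$ has no nontrivial character.
\end{proof}

\begin{cor}\label{cor:invariant}
Every algebraic action $\rho$ of $\CC^*$ on $\cM$ preserves $\cN$.
\end{cor}

\begin{proof}
For $t$ near $1$ we have $\rho_t(\cN)\subset\cV$. The map $p\circ\rho_t:\cN\to\cN$ is proper and affine, hence finite. It is homotopic to the identity, so it has degree one, and it is an isomorphism because $\cN$ is normal. Thus $\rho_t(\cN)$ is the image of a section of $p$, and it equals $\cN$. Such $t$ generate $\CC^*$.
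\end{proof}

\begin{lem}\label{lem:kummer}
In the exceptional case, suppose $\ell\geq2$. Then $\cK$ is the only two--dimensional component of $\cN\cap\Sing\cM$. If $\ell\geq3$, then $h(\Sing\cM)=\{s^2:s\in H^0(L)\}$.
\end{lem}

\begin{proof}
Let $E$ be stable. By Serre duality $H^1(End_0(E)\otimes L)=0$, unless $K\otimes L^{-1}$ has order two and $E\cong E\otimes K\otimes L^{-1}$. Such bundles are direct images from an \'etale double cover, and form a set of dimension at most one. Away from this set $\cU$ is a vector bundle over $\cN^s$, so it is smooth.

The obstruction space of $\fM$ at $(E,\phi)$ is dual to the space of trace--free homomorphisms of pairs $(E,\phi)\to(E,\phi)\otimes K\otimes L^{-1}$. Consider the pair $(\eta,s)\oplus(\eta^{-1},-s)$, with $\eta\in\Pic^0(X)$ general and $s\in H^0(L)$. If $L\not\cong K$, the obstruction space vanishes. The automorphism group $\CC^*$ acts on the tangent space with weights $0$ and $\pm2$, the last two with multiplicity $\ell$ each. By Luna's slice theorem, $\cM$ is locally the product of a smooth germ and the cone of $\ell\times\ell$ matrices of rank at most one. If $L=K$ and $s=0$, then $\fM$ is locally the cotangent stack of $[\CC^4/\CC^*]$, with weights $(0,0,2,-2)$, and we get instead the cone of trace--free $2\times2$ matrices of rank at most one. These cones are singular, so $\cK\subset\Sing\cM$.

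If $\ell\geq3$, the obstruction space vanishes at all stable pairs too. So $\Sing\cM$ is exactly the strictly semistable locus, whose image under $h$ is the set of squares.
\end{proof}

\begin{thm}\label{thm:zero}
For arbitrary $L$ and $L'$, every isomorphism $\Psi:\cM\to\cM'$ maps $\cN$ onto $\cN'$.
\end{thm}

\begin{proof}
Let $\rho$ be the action on $\cM$ obtained by transporting the scaling action of $\cM'$. By Corollary~\ref{cor:invariant}, the complete irreducible variety $\Psi(\cN)$ is invariant under scaling, so it lies in $h'^{-1}(0)$. Suppose that $\ell<2g-2$ and $\ell'<2g'-2$. Then Proposition~\ref{prop:small} gives $n\leq n'$, with equality only if $\Psi(\cN)=\cN'$. By symmetry equality holds.

In the remaining case we may assume that $\ell\geq2g-2$, so $\cM$ is irreducible. By Proposition~\ref{prop:standard} and Lemma~\ref{lem:kummer}, $\rho$ acts on $\cN$ through the finite group of standard automorphisms. Hence it fixes $\cN$ pointwise. Over a dense open set $\cN^\circ\subset\cN^s$ the space $\cU$ is a vector bundle $V$, which is the normal bundle of $\cN^\circ$. Let $\bar\rho$ be the induced linear action on $V$. We will show that its weights are positive.

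Let $R=\cO(\cM)=\cO(\cH)=\bigoplus R_k$, graded by scaling. The functions vanishing to order at least $k$ along $\cN^\circ$ form the ideal $R_{\geq k}$, so $\rho$ preserves this ideal. For $v\in R_k$, the function $v\circ\bar\rho_t$ is the component in $R_k$ of $v\circ\rho_t$. Thus $\bar\rho$ covers an action on $\cH$ which commutes with scaling. Every $\rho$--orbit has a limit as $t\to0$, lying in a fixed complete variety. So the weights of $\rho$ on $R$ are nonnegative, and an invariant function takes finitely many values and is constant. It follows that $\rho$, and hence $\bar\rho$, has positive weights on $R_{>0}$.

Suppose that $\ell=2g-2$. If $\phi\in V_E$ is a vector of weight $\leq0$, then $\bar\rho_t\phi$ is bounded as $t\to\infty$. Hence $R_{>0}$ vanishes at $\phi$, which means that $\phi$ is nilpotent. By Lemma~\ref{lem:nil}, the nilpotent pairs form a locus of dimension at most $n$, so a general $E$ has no nonzero nilpotent field. The weights are therefore positive.

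Suppose that $\ell>2g-2$, so \eqref{eq:ample} holds. By Corollary~\ref{cor:disc}, $\rho$ multiplies the equation of $\cD$ by scalars. That equation is homogeneous, so $\bar\rho$ preserves $\cD$ as well. The homomorphism $\CC^*\to\Aut X$ given by Proposition~\ref{prop:base}(1) is trivial, because $\Aut X$ is finite. So each $\bar\rho_t$ acts on $\cH$ as scaling by some $c(t)$. Looking at $R_2$, we find $c(t)^2=t^w$ for an integer $w>0$. The action $t\mapsto t^{-w}\bar\rho_{t^2}$ on $V$ then preserves every fiber of $h$. A general fiber is open in an abelian variety, so this action is trivial. All weights of $\bar\rho$ on $V$ are thus equal to $w/2>0$.

By the Bia{\l}ynicki--Birula theorem \cite{BB}, applied to the smooth locus of $\cM$, the map $m\mapsto\lim_{t\to0}\rho_t(m)$ is generically a dominant map to $\cN$. But on the dense open set $\Psi^{-1}(\cV')$ it equals $\Psi^{-1}\circ p'\circ\Psi$, whose image is $\Psi^{-1}(\cN')$. Hence $\cN=\Psi^{-1}(\cN')$.
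\end{proof}

\section{A codimension computation}\label{sec:codim}

In this section we exclude the exceptional case, and assume that $L$ satisfies the hypothesis of Theorem~\ref{thm:main}(1). Put $\mu=d/r$. If $r$ divides $d$, we normalize $\xi=\cO_X$. We construct a smooth family of nilpotent pairs whose bundles are stable outside codimension two.

We start with a pair $(E_0,\phi_0)$, where $E_0=B\oplus C\oplus A$ has determinant $\xi$, the bundles $A$ and $B$ are stable, and $\mu(B)<\mu<\mu(A)$. There are three cases.
\begin{enumerate}
\item[(a)] \emph{$\ell\geq2$ or $r\nmid d$.} Take line bundles $A$ and $B$ with $\deg B<\mu<\deg A$ and $A=B\otimes L$. If $r=2$ and $\ell-d$ is odd, take instead $A=B\otimes L(-x)$, for any given $x\in X$.
\item[(b)] \emph{$\ell=1$, $d=0$, $r\geq4$.} Take a general stable bundle $A$ of rank $2$ and degree $1$, and $B=A\otimes L^{-1}$.
\item[(c)] \emph{$\ell=1$, $d=0$, $r=3$.} Take $B=L^{-1}$, $C=\cO_X$ and $A=L$.
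\end{enumerate}
In (a) and (b), the bundle $C$ is any bundle of the required rank and determinant. If that rank is zero, we arrange $\det E_0\cong\xi$ by tensoring $A$ and $B$ with a line bundle.

The generality in (b) means that $A$ has finitely many line subbundles of degree $0$, and that $A\otimes\eta\not\cong A$ for every nontrivial line bundle $\eta$. Both can be achieved. Indeed, $A$ depends on $4g-3$ parameters, stable extensions of a line bundle of degree $1$ by one of degree $0$ depend on $3g-1\leq4g-3$, and direct images from \'etale double covers depend on $2g-1$.

In (a) and (b), let $\phi_0$ be the natural map $A\to B\otimes L$. Let $Q\subset\mathrm{SL}(E_0)$ be the group scheme of automorphisms which are the identity on $B$, preserve $B\oplus C$, and induce the identity on the quotient $A$. In (c), let $\phi_0$ consist of the isomorphisms $A\to C\otimes L$ and $C\to B\otimes L$, and put $Q=1+L^{-1}\phi_0+L^{-2}\phi_0^2$.

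In each case $Q$ is a smooth affine group scheme over $X$ which centralizes $\phi_0$. Let $\fT$ be the stack of $Q$--torsors on $X$. Twisting $(E_0,\phi_0)$ by a torsor gives a pair $(E,\phi)\in\fM$ with $\phi\neq0$, and a filtration
$$
B\subseteq F\subset E,\qquad E/F=A.
$$
Let $\fq\subset End_0(E)$ be the twisted Lie algebra of $Q$. Its elements vanish on $B$ and take values in $F$. Since $X$ is a curve, $\fT$ is smooth, with tangent space $H^1(\fq)$.

\begin{prop}\label{prop:codim}
The locus in $\fT$ where $E$ is not stable has codimension at least two.
\end{prop}

\begin{proof}
For a non--stable $E$, choose a nonzero proper subbundle $G$ with $\mu(G)\geq\mu$. In case (b), choose it of maximal degree. Put $G_1=G\cap B$, and let $G_2$ be the saturation of $G+F$.

The subbundles $G_1\subseteq B$ and $G_2/F\subseteq A$ belong to a finite list. This is clear in (a) and (c). In (b), suppose that $G_1$ has rank one, so $\deg G_1\leq-1$. If $\deg G_1\leq-2$, then $\deg(G+B)>\deg G\geq0$, and the saturation of $G+B$ is a proper subbundle contradicting the choice of $G$. So $\deg G_1=-1$. Likewise, if $G_2/F$ has rank one then it has degree $0$, since otherwise $\deg(G\cap F)>\deg G$. There are finitely many such subbundles by the choice of $A$.

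Every nonzero subbundle of $B$ has slope less than $\mu$, and every nonzero quotient bundle of $A$ has slope greater than $\mu$. Hence $G/G_1$ and $G_2/G$ have positive ranks, say $a$ and $b$, and
\begin{equation}\label{eq:slopes}
\mu(G/G_1)\geq\mu\geq\mu(G_2/G).
\end{equation}
Both are equalities only if $G_1=0$, $G_2=E$ and $\mu(G)=\mu$.

Next, the natural map
\begin{equation}\label{eq:onto}
\fq\longrightarrow Hom(G/G_1,G_2/G)
\end{equation}
is generically surjective. In (a) and (b), choose a basis $(e_i)$ of the generic fiber of $E$ adapted to $B$, $F$ and $G$. The target is spanned by the elementary matrices $e_j\mapsto e_i$ with $e_j\in G\setminus B$ and $e_i\in F\setminus G$, and these lie in $\fq$. In (c), let $G$ be a line, spanned generically by $v$. If $v\notin F$, then $v,\phi v,\phi^2v$ is a basis of $E$. If $v\in F$, then $v\notin B$, and $v,\phi v$ is a basis of $G_2=F$. The case where $G$ has rank two is dual.

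Now let $T$ be a smooth chart of $\fT$, and let $Z\subset T$ be a component of the non--stable locus. The subbundles $G$ are parametrized by countably many relative Quot schemes. So, after passing to an \'etale open subset of the smooth part of $Z$, they can be chosen to form a family with $G_1$ and $G_2/F$ constant. The bundles $G_2/G_1$ are then defined over all of $T$, and along $Z$ the subbundle $G/G_1$ deforms with them. Hence the tangent space to $Z$ at a general point $z$ lies in the kernel of
$$
T_zT\longrightarrow H^1(\fq)\longrightarrow H^1(Hom(G/G_1,G_2/G)).
$$
Both maps are surjective, the second by \eqref{eq:onto}. By Riemann--Roch,
$$
\codim Z\geq ab(g-1)+ab\bigl(\mu(G/G_1)-\mu(G_2/G)\bigr).
$$
The second term is a nonnegative integer by \eqref{eq:slopes}. If the sum were $1$, we would have $g=2$, $r=a+b=2$ and $\deg G=\mu$, which is the exceptional case.
\end{proof}

\section{Torelli theorem}\label{sec:torelli}

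\begin{prop}\label{prop:L}
Suppose that $X=X'$, $r=r'$ and $\xi=\xi'$, that we are not in the exceptional case, and that $L$ satisfies the hypothesis of Theorem~\ref{thm:main}(1). If there is an isomorphism $u:\cU\to\cU'$ over $\cN^s$ which commutes with scaling, then $L\cong L'$.
\end{prop}

\begin{proof}
If $\ell'>\ell$, then $L'$ satisfies the hypothesis too. So we may assume that $\eta=L'\otimes L^{-1}$ has degree at most $0$.

On the part of $\fT$ where $E$ is stable, write $u(E,\phi)=(E,\psi)$. Then $\psi$ is a section of $End_0(E)\otimes L'$ for the universal bundle, and it is nonzero for every such pair. By Proposition~\ref{prop:codim} and Hartogs' theorem, it extends to $\fT\times X$.

Fix a point of $\fT$ with $E$ stable, and form the Rees family of the three--step filtration $(F_1,F_2,F_3)=(B,F,E)$, using local trivializations of the torsor. Conjugation by $\delta_t$ preserves $Q$ and extends to $t=0$, so this is a family $\CC\to\fT$. We have $\delta_t\phi_0\delta_t^{-1}=t^k\phi_0$, where $k=2$ in (a) and (b) and $k=1$ in (c). So for $t\neq0$, the map $\delta_t$ identifies $(E,t^{-k}\phi)$ with the member of the family over $t$. The field which $u$ assigns to that member is therefore $t^{-k}\delta_t\psi\delta_t^{-1}$. It is regular at $t=0$, and \eqref{eq:rees} gives
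$$
\psi(F_i)\subseteq F_{i-k}\otimes L'\qquad\text{for all }i.
$$

In (a) and (b), $\psi$ thus comes from a nonzero homomorphism $A\to B\otimes L'$. In (b) this is a map $A\to A\otimes\eta$. It is an isomorphism by stability, so $\eta$ is trivial by the choice of $A$. In (a) we get either $H^0(\eta)\neq0$, or $H^0(\eta(x))\neq0$ for every $x\in X$. As $H^0(K\otimes\eta^{-1})\neq0$, Riemann--Roch gives $h^0(\eta(x))=h^0(\eta)$ for general $x$. So $H^0(\eta)\neq0$ either way, and $\eta$ is trivial.

In (c), $\psi$ induces maps $A\to C\otimes L'$ and $C\to B\otimes L'$, which are sections of $\eta$. They do not both vanish, because $\psi\neq0$ and $\Hom(A,B\otimes L')=H^0(\eta\otimes L^{-1})=0$. So $\eta$ is again trivial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The conditions in (1) are sufficient, since they give a standard isomorphism. Conversely, let $\Psi:\cM\to\cM'$ be an isomorphism. By Theorem~\ref{thm:zero}, it restricts to an isomorphism $f:\cN\to\cN'$.

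Suppose first that $\cM$ is not exceptional. Then $f$ is standard by Proposition~\ref{prop:standard}, which proves (2) in this case. Compose $\Psi$ with the standard isomorphism extending $f^{-1}$. This replaces $L'$ by $\sigma^*L'$ and makes $f$ the identity. Now $\Psi$ induces an isomorphism $u:\cU\to\cU'$ between the normal cones of $\cN^s$, and Proposition~\ref{prop:L} proves (1).

It remains to recover $(X,L)$ when $\cM$ is exceptional and $\ell\geq2$. Then $\cM'$ is exceptional by Proposition~\ref{prop:standard}, and $\dim\cM'=3\ell\geq6$. Every component of $\cM'$ meets $h'^{-1}(0)$. So if $\ell'\leq1$, Proposition~\ref{prop:small} would give $\dim\cM'\leq3+h^0(L'^{\,2})\leq5$. Hence $\ell'\geq2$, and $\ell'=\ell$ by dimension. By Proposition~\ref{prop:large}, $\Psi$ covers an isomorphism $\alpha:H^0(L^2)\to H^0(L'^{\,2})$, and $\alpha(0)=0$.

Let $\ell\geq3$. By Corollary~\ref{cor:disc} and Lemma~\ref{lem:kummer}, $\alpha$ matches the two discriminants and the two sets of squares. These are cones, so the derivative of $\alpha$ at $0$ matches them too. By Proposition~\ref{prop:base}(1), this derivative is induced by an isomorphism $\sigma:X\to X'$. It takes a nonzero square $s^2$ to a square $s'^{\,2}$. Thus $\sigma^*\operatorname{div}(s')=\operatorname{div}(s)$, and $\sigma^*L'\cong L$.

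Let $\ell=2$. By Lemma~\ref{lem:kummer} and Proposition~\ref{prop:standard}, we may again assume that $X=X'$ and that $f$ is the identity. A stable bundle $E$ has a nonzero nilpotent field if and only if it lies in the closure of $h^{-1}(0)\setminus\cN$. So the set of these bundles is the same for $L$ and $L'$. If $A^{-1}$ is the kernel of such a field, then $\deg A\geq1$ and there is a nonzero map $A\to A^{-1}\otimes L$, so $A^2\cong L$. Conversely, if $A^2\cong L$ and $E$ is stable, any nonzero map $A^{-1}\to E$ defines a subbundle, and hence such a field. The closure of our set is therefore the union of the planes
$$
H_A=\{E\in\cN:H^0(E\otimes A)\neq0\},\qquad A^2\cong L.
$$
In $|2\Theta|$, the plane $H_A$ consists of the divisors through $A\in\Pic^1(X)$. So $H_A=H_{A'}$ only if $A'$ is $A$ or $K\otimes A^{-1}=\iota^*A$, where $\iota$ is the hyperelliptic involution. Thus $L'\cong L$ or $L'\cong\iota^*L$.
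\end{proof}

\section{The excluded cases}\label{sec:sharp}

\begin{lem}\label{lem:one}
If $r=2$, $\xi=\cO_X$ and $\ell=1$, then $\cM=\cV$, and $h^{-1}(0)=\cN$ as sets.
\end{lem}

\begin{proof}
A line subbundle $A\subset E$ of positive degree is invariant under $\phi$, because $\Hom(A,A^{-1}\otimes L)=0$. So a semistable pair has no such subbundle. If $\phi\neq0$ is nilpotent with kernel $B$, there is a nonzero map $B^{-1}\to B\otimes L$, which forces $\deg B=0$. The pair is then $S$--equivalent to $(B\oplus B^{-1},0)$.
\end{proof}

Now take $g=r=2$, $\xi=\cO_X$, and $L$ general of degree one. Then $H^0(L^2)$ is spanned by a section $a$ with two simple zeros. The theta divisor of the genus four curve $S_a$ induces twice a principal polarization $\Xi$ on the abelian surface $P_a$ \cite{Mu}. The Kummer surfaces which appear below were found by Hitchin \cite{Hi2} in the related case of a theta characteristic $L$.

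\begin{prop}\label{prop:prym}
If $(P_a,\Xi)$ is indecomposable, then it determines $\cM$ up to isomorphism.
\end{prop}

\begin{proof}
Let $P=h^{-1}(a)$ and $\kappa=p|_P:P\to\cN=\PP^3$. Since $H^i(\pi_*M\otimes A)=H^i(M\otimes\pi^*A)$, the pullback of the determinant line bundle $\cO(H_A)=\cO(1)$ has class $2\Xi$. The map $\kappa$ is equivariant for $\Jac(X)[2]$, which acts on $\PP^3$ by the irreducible Heisenberg representation. So the image spans $\PP^3$, and $\kappa$ is given by a complete linear system. For a suitable origin, $\kappa$ is therefore the Kummer map of $(P_a,\Xi)$, and it embeds $P/\pm1$. The involution $(E,\phi)\mapsto(E,-\phi)$ of $P$ is nontrivial and preserves $\kappa$, so it is $-1$.

By Lemma~\ref{lem:one}, $\cM$ is the spectrum of a graded algebra $\bigoplus\cR_k$ over $\cR_0=\cO_{\PP^3}$, and it is the union of $\cN$ and the image of
$$
P\times\CC\longrightarrow\cM,\qquad((E,\phi),c)\longmapsto(E,c\phi).
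$$
Write $\kappa_*\cO_P=\cO^+\oplus\cO^-$ for the decomposition into even and odd functions. As $\cM$ is reduced, pullback embeds $\cR_k$, for $k\geq1$, in $c^k\cO^+$ if $k$ is even and in $c^k\cO^-$ if $k$ is odd. It suffices to show that these inclusions are equalities, since the resulting algebra depends only on $\kappa$. The Hitchin map gives $c^2\in\cR_2$, and $\cO_{\PP^3}\to\cO^+$ is surjective. So only $k=1$ has to be considered.

Let $\gamma\in H^1(L^{-1})=\operatorname{Lie}(P_a)$. For any family of pairs, $\gamma\phi$ defines a first order deformation of the underlying family of semistable bundles. Differentiating a local function $v$ on $\cN$ along this deformation gives, functorially, a function on the base of the family, and hence a local section of $\cR_1$. Its pullback to $P\times\CC$ is $c\,\partial_\gamma(v\circ\kappa)$. The functions $\partial_\gamma(v\circ\kappa)$ generate $\cO^-$. Away from the nodes this holds because $\kappa$ is an immersion. At a node, $\cO^-$ is generated by linear coordinates $z_1,z_2$, which are derivatives of the even functions $z_1^2/2$ and $z_2^2/2$.
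\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let $\ell\leq0$, and take $L$ not torsion. The field of a stable pair $(E,\phi)$ is a homomorphism of pairs $(E,\phi)\to(E,\phi)\otimes L$, so it is zero or an isomorphism. Taking determinants excludes the latter, and therefore $\cM=\cN$. If $\ell=1$, $r=2$, $d$ is even and $g\geq3$, a general $L$ has $H^0(L^2)=0$, and $\cM=\cN$ by Lemma~\ref{lem:one}. In these cases $\cM$ is the same for infinitely many $L$, while $\Aut X$ is finite. If moreover $g=r=2$ and $d$ is even, then $\cM=\PP^3$ for every $X$.

There remains the exceptional case with $\ell=1$. Fix $X$ and a general $x\in X$. As $L$ tends to $\cO_X(x)$, the curve $S_a$ degenerates to two copies of $X$ meeting at one point, and $(P_a,\Xi)$ tends to the Jacobian of $X$. So $(P_a,\Xi)$ is indecomposable for general $L$. As $L$ tends to $\cO_X(x)\otimes\eta$, with $\eta$ of order two, $S_a$ becomes an irreducible nodal curve and $P_a$ degenerates. So $(P_a,\Xi)$ varies with $L$. Letting $X$ vary too, the isomorphism classes of the pairs $(X,(P_a,\Xi))$ with $(P_a,\Xi)$ indecomposable form a family of dimension at least four. Principally polarized abelian surfaces have three moduli. Hence one of them arises from two non--isomorphic curves, and Proposition~\ref{prop:prym} completes the proof.
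\end{proof}

\end{document}
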